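\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Cc}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Err}{\mathcal E}
\newcommand{\Sh}{\mathcal S}
\newcommand{\T}{\mathsf T}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dd}{\,\mathrm d}
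\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Classical Simulation of Lossless Gaussian Boson Sampling\\
with Bright Squeezed Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that ideal Gaussian boson sampling is classically simulable when
each source emits many photons. Let $K$ equally squeezed vacua, with mean
total photon number $N$, enter a Haar random interferometer on $M$ modes,
where $M/N$ and $K/\log N$ exceed an absolute constant. If
$N\ge K^{1+\delta}$, a polynomial time algorithm samples the full photon
count distribution with polynomially small total variation error.
Squeezing $r\ge(1+\delta)\log\log K$ already suffices for vanishing error
in quasipolynomial time. No loss, distinguishability, or displacement is
assumed, and collisions are allowed. At the same cost we estimate the
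probability of a typical output, a squared Gram hafnian, with vanishing
relative error. The proof shows that measuring most of the light leaves the
remainder nearly coherent, and computes its amplitude by a contracting
recursion that removes one occupied mode at a time.
\end{abstract}

\section{Introduction}

Gaussian boson sampling is the task of drawing the photon counts produced
by squeezed light in a linear interferometer \cite{Hamilton,Kruse}. Its
probabilities are squared moduli of hafnians of Gram matrices. Following
Aaronson and Arkhipov \cite{AA}, the evidence for its classical hardness
combines a hiding property, anticoncentration, and a conjecture about
approximating random hafnians.

The first two ingredients are now established when the number $K$ of
squeezed sources is large compared with the photon number $N$. Koehler and
Leung proved anticoncentration for Gaussian permanents \cite{KL}. Zhao
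adapted their method to real and complex Gram hafnians, with polynomial
coefficients when $K$ is at least of order $N^2/\log N$
\cite{ZhaoReal,ZhaoComplex}; see also \cite{Pant}. Shou, Gorshkov,
Galitski, and Miller proved the hiding conjecture, whose statement
requires $N\le K$ \cite{Hiding}. Below the scale $N^2/\log N$,
anticoncentration in the sense of moments fails
\cite{Ehrenberg,ZhaoMoments,ShouMoments}. This failure obstructs an
argument for hardness, but it supplies no algorithm. The complexity for
$N>K$ matters because raising the squeezing is the direct way to obtain
more photons from a given set of sources. For example, the experimental
benchmark in \cite{Bulmer} has about five photons per squeezed mode before
loss.

Known rigorous samplers for this problem are exponentially slow or rely on
a change of the physical model. Exact sampling costs $2^{N/2}$ times a
polynomial \cite{Quesada,Bulmer}, and the low rank formula for one hafnian
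costs $\exp\{O(K\log(N/K))\}$ when $N\ge2K$ \cite{BGQ}. Faster algorithms
use photon loss \cite{Qi,Oh,LimRoot}, including recent polynomial time
results for Haar random interferometers \cite{GoJeong,LimFragile,AM}, or
use a strong coherent displacement \cite{Li}. Other work computes
expectation values \cite{Dou} or tests approximate samplers numerically
\cite{Goodman}.

We give a polynomial time sampler for the lossless, undisplaced model when
$N\ge K^{1+\delta}$, and a quasipolynomial one when
$N\ge K(\log K)^{2+\delta}$. To our knowledge, no earlier algorithm
achieves vanishing total variation error in this model in time
subexponential in $K$.

A squeezed vacuum is a superposition of coherent states with real amplitude
$g\in\R^K$ \cite{JV}. When $N\gg K$, the counts locate $g$ up to sign
within distance $O(\sqrt K)$, by the spectral method of phase retrieval
\cite{CLS}. The principle that detection selects a classical field is
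familiar \cite{JY,Molmer}. The difficulty is quantitative: our sampler needs
the conditional field within distance $o(1)$. We obtain this precision
from a recursion on occupied modes, modelled on the vertex deletion
recursion for matching polynomials \cite{HL,Godsil} and its algorithmic use
in \cite{BGKNT}. Here the weights are complex, so denominators can nearly
vanish. Modes in which the field is bright are treated by a Newton step.
Modes in which it is dark contain few photons, and a planar small ball
estimate shows that their denominators cost only a logarithm. The
resulting map contracts in mean square.

The sampler starts from heterodyne outcomes and replaces them by photon
counts in stages. This device is due to Quesada et al.\ \cite{Quesada};
compare \cite{Bulmer,BGL}. We apply it to thin slices of the whole beam.
Running the same procedure backward estimates individual output
probabilities.

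Section~\ref{sec:results} states the results. The following sections
construct the conditional states, the initial estimate, and the recursion,
and then deduce the two algorithms. The appendices contain the Gaussian
and concentration estimates.

\section{Main results}
\label{sec:results}

For complex column vectors, $z\cdot z'=\sum_a z_az'_a$ involves no
conjugation, and $z^*$ is the conjugate transpose. Vectors carry the
Euclidean norm and matrices the operator norm. Logarithms are natural. The
letters $C,c$ denote positive absolute constants that may change between
occurrences.

Let $K$ modes have squeezing $r>0$, and put
\[
 \tau=\tanh r,\qquad \alpha=\sinh^2r,\qquad N=K\alpha .
\]
Thus $\alpha$ is the mean photon number per source. Let
$U\in\Cc^{M\times K}$ consist of $K$ columns of a Haar unitary, with rows
$u_j^{\T}$. For $n\in\mathbb Z_{\ge0}^M$, let $U_n$ contain row $j$ exactly
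$n_j$ times, and put $|n|=\sum_jn_j$. The output law is
\cite{Hamilton,Kruse}
\begin{equation}
 P_U(n)=\frac{\tau^{|n|}}{(\cosh r)^K}\,
 \frac{|\haf(U_nU_n^{\T})|^2}{\prod_jn_j!},
 \label{eq:law}
\end{equation}
where a hafnian of odd size is zero. For a constant $C_0$, define
\begin{equation}
 \varepsilon_*=C_0\log N\sqrt{\frac{\log\alpha}{\alpha}},
 \qquad
 d=\left\lceil\frac{\log N}{\log(\varepsilon/\varepsilon_*)}\right\rceil .
 \label{eq:depth}
\end{equation}
Costs are expected numbers of real arithmetic operations. Elementary
functions and uniform, Gaussian, and Poisson variates are primitives, and
diagonalizing a Hermitian matrix has polynomial cost.

\begin{theorem}[Lossless sampling]
\label{thm:main}
There is an absolute constant $C_0$ with the following property. Suppose
\begin{equation}
 \alpha\ge2,\qquad K\ge C_0\log N,\qquad M\ge C_0N,\qquad
 2\varepsilon_*\le\varepsilon\le1 .
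 \label{eq:hyp}
\end{equation}
A randomized classical algorithm, given $(U,r,\varepsilon)$, uses
$N^{O(d)}\poly(M)$ operations and samples from a law $Q_U$ satisfying
\[
 \E_U\,\TV(P_U,Q_U)\le\varepsilon .
\]
\end{theorem}

\begin{proof}
Sections~\ref{sec:slices}--\ref{sec:recursion} approximate the conditional
states. Section~\ref{sec:forward} builds the sampler from these
approximations.
\end{proof}

\begin{corollary}[Polynomial and quasipolynomial regimes]
\label{cor:regimes}
Fix $\delta>0$, and let $K\to\infty$ with $K\ge C_0\log N$ and $M\ge C_0N$.
\begin{enumerate}
\item[(i)] If $N\ge K^{1+\delta}$, then mean total variation error
$(K/N)^{1/3}$ is attained with $N^{O(1+1/\delta)}\poly(M)$ operations.
\item[(ii)] If $r\ge(1+\delta)\log\log K$, then error $o(1)$ is attained
with $N^{O_\delta(\log N/\log\log N)}\poly(M)$ operations.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $\log N\le(1+1/\delta)\log\alpha$, so eventually
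$\varepsilon_*\le\alpha^{-2/5}$. The choice $\varepsilon=\alpha^{-1/3}$
gives $d\le1+15(1+1/\delta)$. In (ii), eventually
$\alpha\ge(\log K)^{2+2\delta}/5$. Hence $\alpha\ge\log N$ and
$\varepsilon_*\le\alpha^{-c_\delta}$ for some $c_\delta>0$. Take
$\varepsilon=\sqrt{\varepsilon_*}$.
\end{proof}

\begin{remark}[Scope of the error guarantee]
The algorithm does not reach errors below $\varepsilon_*$. It is therefore
consistent with hardness of exact sampling. It also leaves untouched the
hardness conjectures formulated for $N\le K$.
\end{remark}

\subsection{Relative approximation of typical Gram hafnians}

\begin{theorem}[Output probabilities]
\label{thm:estimate}
Under \eqref{eq:hyp}, a randomized classical algorithm, given
$(U,r,\varepsilon,n)$, uses $N^{O(d)}\poly(M,|n|)$ operations and returns a
number $\widehat P_U(n)$ such that
\[
 \E\sum_n|\widehat P_U(n)-P_U(n)|\le\varepsilon .
\]
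The expectation includes $U$ and the internal randomness. Consequently, if
$n$ is drawn from $P_U$, then for every $t>0$,
\[
 \Pp\{|\widehat P_U(n)-P_U(n)|>tP_U(n)\}\le\varepsilon/t .
\]
\end{theorem}

\begin{proof}
Section~\ref{sec:backward} proves the first assertion. The second is
Markov's inequality.
\end{proof}

By \eqref{eq:law}, this is a relative approximation of
$|\haf(U_nU_n^{\T})|^2$. The pattern here is one that the device
typically produces. Anticoncentration bounds such as \cite{ZhaoReal}
concern a pattern chosen independently of $U$.

\section{Coherent expansions and conditional states}
\label{sec:slices}

We prove both theorems with error $C\varepsilon$. Replacing
$\varepsilon$ by $\varepsilon/C$ and enlarging $C_0$ then gives the stated
form. Set
\[
 T=4\lceil K/\varepsilon^2\rceil,\quad \eta=1/T,\quad
 s=\lceil400\log N\rceil,\quad \theta=32s/\eta,\quad R=(\theta N)^{1/4}.
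\]
No other constant below depends on $C_0$, which is chosen last. For large
$C_0$, the numbers $K,\alpha,s$ are large, and \eqref{eq:hyp} gives
\begin{gather}
 1/N\le\eta K\le\varepsilon^2,\qquad sK\le\theta\le N/16,\qquad
 s^2K\le N,\qquad \eta N\ge C_0\log N,\label{eq:scales}\\
 \frac{\theta\log\alpha\,\log N}{N}
 \le\frac{C}{C_0^2}\Bigl(\frac{\varepsilon_*}{\varepsilon}\Bigr)^2 .
 \label{eq:small}
\end{gather}
We may also assume $32s\le K$ and $e^{-cK}\le N^{-200}$.

\subsection{The input state}

Let $b=(b_1,\ldots,b_K)$ be the annihilation operators on the Fock space
of $K$ modes, and let
$\ket z=e^{-\norm z^2/2}e^{z\cdot b^\dagger}\ket0$ be the coherent state
with amplitude $z$. The squared norm of an array of Fock vectors is the sum
of their squared norms. The displaced number operator
\[
 \Nn_z=\sum_a(b_a-z_a)^\dagger(b_a-z_a)
\]
has nonnegative integer spectrum and kernel $\Cc\ket z$. In the state
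$\ket{z'}$ it is Poisson with mean $\norm{z-z'}^2$. Writing $(t)_p$ for the
falling factorial,
\begin{equation}
 \norm{(b-z)^{\otimes p}v}^2=\langle v,(\Nn_z)_pv\rangle .
 \label{eq:factorial}
\end{equation}

With $c_r=(\cosh r)^{-K/2}$ and a real Gaussian vector
$g\sim N(0,\tau I_K)$, the input is
\[
 \psi=c_re^{\tau b^\dagger\cdot b^\dagger/2}\ket0
 =c_r\E_ge^{g\cdot b^\dagger}\ket0
 =\int_{\R^K}\Lambda(g)\ket g\dd g,
 \qquad \Lambda(g)\propto e^{-(1/\tau-1)\norm g^2/2}.
\]
Since $\norm\psi=1$, the measure
$\Gamma=\Lambda(g)\Lambda(g')e^{-\norm{g-g'}^2/2}\dd g\dd g'$ is a
probability measure. It is Gaussian, with marginals
$N(0,(\alpha/\tau)I_K)$. For the shell
$\Sh=\{g:N/2\le\norm g^2\le2N\}$, chi-square bounds give
\begin{equation}
 \Gamma\{g\notin\Sh\}\le Ce^{-cK},\qquad
 \E_\Gamma\norm g^{2p}\le(CN)^p\quad(0\le p\le K).
 \label{eq:shell}
\end{equation}
For every polynomial $F$, Cauchy--Schwarz gives
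\begin{equation}
 \norm{F(b)\psi}^2=\E_\Gamma\bigl[F(g)\overline{F(g')}\bigr]
 \le\E_\Gamma|F(g)|^2 .
 \label{eq:normal}
\end{equation}
Finally, comparing Gaussian determinants shows that, for
$1/2\le\kappa\le1$,
\begin{equation}
 \iint\Lambda(g)\Lambda(g')e^{-\kappa\norm{g-g'}^2/2}\dd g\dd g'
 =\left(\frac{1/\tau+1}{1/\tau-1+2\kappa}\right)^{K/2}\le2^{K/2}.
 \label{eq:kernel}
\end{equation}

\subsection{Slices and records}

Split the input into $T$ \emph{slices} by the isometry
$\ket z\mapsto\ket{\sqrt\eta z}^{\otimes T}$. To \emph{count} a slice is
to send it through $U$ and measure all photon numbers. To \emph{heterodyne}
a slice in state $v$ is to draw $\beta\in\Cc^K$ with density
$\pi^{-K}|\langle\beta|v\rangle|^2$. Put $x_j=\sqrt M\,u_j$. On the vector
$e^{\sqrt\eta g\cdot b^\dagger}\ket0$, these measurements have amplitudes
\begin{equation}
 \prod_j\frac{(\eta/M)^{n_j/2}(x_j\cdot g)^{n_j}}{\sqrt{n_j!}}
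 \qquad\text{and}\qquad
 \pi^{-K/2}e^{-\norm\beta^2/2+\sqrt\eta\,\bar\beta\cdot g}.
 \label{eq:amplitudes}
\end{equation}
Suppose all slices are counted. By \eqref{eq:amplitudes}, Wick's rule, and
the multinomial theorem, the summed counts have law $P_U$. Given the sum,
the photons have independent uniform slice labels. If instead all slices
are heterodyned, the outcomes have the explicit Gaussian density
\begin{equation}
 P_{\rm het}(\beta)=c_r^2\pi^{-KT}
 \exp\Bigl\{\tau\eta\re\sum_{t,t'}\beta_t\cdot\beta_{t'}
 -\sum_t\norm{\beta_t}^2\Bigr\}.
 \label{eq:het}
\end{equation}

At \emph{stage} $k\in\{1,\ldots,T\}$, count the slices $t<k$ and heterodyne
the slices $t>k$. The \emph{record} $\omega$ consists of the outcomes
$(n_{jt})_{t<k}$ and $(\beta_t)_{t>k}$. Put
\[
 n_j=\sum_{t<k}n_{jt},\qquad h=\sqrt\eta\sum_{t>k}\bar\beta_t,\qquad
 \dd\omega=\prod_{j,\,t<k}\frac{(\eta/M)^{n_{jt}}}{n_{jt}!}
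 \prod_{t>k}\frac{e^{-\norm{\beta_t}^2}\dd\beta_t}{\pi^K},
\]
where integration over $\omega$ includes summation over the counts. The
unnormalized conditional state of slice $k$ is
\begin{equation}
 v_\omega=c_r\E_g\Bigl[e^{h\cdot g}\prod_j(x_j\cdot g)^{n_j}\,
 e^{\sqrt\eta g\cdot b^\dagger}\ket0\Bigr],
 \label{eq:v}
\end{equation}
and the record has law $\norm{v_\omega}^2\dd\omega$. We write
$\I[F]=\E_U\int F\dd\omega$, adding the subscript $k$ when needed.

The commuting operators $G=b/\sqrt\eta$ act on \eqref{eq:v} by inserting
$g$. Splitting and measurement preserve the integrated squared norm, so
\eqref{eq:shell} and \eqref{eq:normal} give
\begin{equation}
 \I\norm{G^{\otimes p}v_\omega}^2=\norm{b^{\otimes p}\psi}^2\le(CN)^p,
 \qquad 0\le p\le K.
 \label{eq:moments}
\end{equation}
Mode $j$ is \emph{occupied} if $n_j>0$. An \emph{estimator} is a
measurable function $m(\omega)\in\Cc^K$ that depends on $U$ only through
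the occupied rows. The vector $v_\omega$ has the same dependence on $U$.
The error of an estimator is
\[
 \Err(m)=\I\norm{(G-m(\omega))v_\omega}^2
 =\eta^{-1}\I\langle v_\omega,\Nn_{\sqrt\eta m}v_\omega\rangle .
\]
Our aim is to compute, for each $k<T$, an estimator with
$\Err(m)\le C\eta K$.

\subsection{Transfer from coherent inputs}

Measure a fixed set of at most $T/2$ slices, and let $o$ consist of $U$ and
their outcomes. For input $\ket g$, let $A_g(o)$ be the amplitude and
$\Pp_g=|A_g(o)|^2\dd o$ the law of $o$. Here $\dd o$ includes Haar measure.
Let $\kappa\ge1/2$ be the unmeasured fraction, and put
\[
 \phi_o[D]=\int_D\Lambda(g)A_g(o)\ket{\sqrt\kappa g}\dd g .
\]
For input $\psi$, the unmeasured slices are in the equal splitting of
$\phi_o=\phi_o[\R^K]$, and $o$ has density $\norm{\phi_o}^2$.

\begin{lemma}[Transfer principle]
\label{lem:transfer}
Let $D(o)\supseteq\R^K\setminus\Sh$ be measurable sets such that
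$\Pp_g\{g\in D(o)\}\le e^{-K}$ for all $g\in\Sh$. Then
$\int\norm{\phi_o[D(o)]}^2\dd o\le Ce^{-cK}$. In particular, an event of
$\Pp_g$-probability at most $e^{-K}$ for all $g\in\Sh$ has probability at
most $Ce^{-cK}$ for input $\psi$.
\end{lemma}

\begin{proof}
By isometry,
$\int\norm{\phi_o[\R^K\setminus\Sh]}^2\dd o=\Gamma\{g,g'\notin\Sh\}\le Ce^{-cK}$.
For $g,g'\in\Sh$, Cauchy--Schwarz gives
$\int\one\{g,g'\in D(o)\}|A_gA_{g'}|\dd o\le e^{-K}$. Expanding the square
and using \eqref{eq:kernel} therefore yields
$\int\norm{\phi_o[D(o)\cap\Sh]}^2\dd o\le e^{-K}2^{K/2}$. For the last
assertion, take $D(o)=\R^K$ on the event and $D(o)=\R^K\setminus\Sh$ off it.
\end{proof}

\section{Reference vectors and regular records}
\label{sec:reference}

Partition the modes into halves $H_1,H_2$ of sizes $\lfloor M/2\rfloor$ and
$\lceil M/2\rceil$. Partition the slices into four consecutive blocks
$B_1,\ldots,B_4$ of equal size. For $z\in\Cc$, define
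\begin{equation}
 a(z)=\frac{\one\{|z|>R\}}z,\qquad
 w(z)=\min\Bigl\{1,\frac{R^4}{|z|^4}\Bigr\},\qquad
 \rho(z)=\frac{\one\{|z|>1/N\}}z,
 \label{eq:cutoffs}
\end{equation}
with $a(0)=\rho(0)=0$ and $w(0)=1$. Below, $x$ denotes a standard complex
Gaussian vector unless another law is specified.

\begin{lemma}[Concentration for coherent input]
\label{lem:concentration}
Fix $g\in\Sh$, a half $H$, and $0\le\gamma\le1/4$. Given $U$, let $n_j$ be
independent Poisson variables with means $\gamma|x_j\cdot g|^2/M$, and put
$\bar n_j=\min\{n_j,s\}$. Fix $\mu\in\R^K$, a unit vector $u\in\Cc^K$, and a
measurable function $\varphi$ with $|\varphi|\le1$. Let $q(x)$ be one of
$1$, $|x\cdot u|^2$, $(x\cdot u)^2$. For each $A\ge1$, with probability at
least $1-e^{-AK}$ over $U$ and the counts,
\begin{equation}
 \Bigl|\sum_{j\in H}\bar n_j\varphi(x_j\cdot\mu)q(x_j)
 -\frac{\gamma|H|}M\E\bigl[|x\cdot g|^2\varphi(x\cdot\mu)q(x)\bigr]\Bigr|
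 \le C_A\sqrt{NK}.
 \label{eq:conc}
\end{equation}
If $\min_\pm\norm{\mu\pm g}^2\le\theta$, then with the same probability
\begin{equation}
 \sum_{j\in H}\bar n_jw(x_j\cdot\mu)|x_j\cdot u|^2\le C_A\theta\log\alpha .
 \label{eq:dark}
\end{equation}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:concentration}.
\end{proof}

A $1/4$-net of the unit sphere of $\Cc^K$ can be chosen with at most
$9^{2K}$ points. It controls, within a factor of two, the norm of a
Hermitian or complex symmetric matrix through the associated quadratic
form. The same holds over $\R$. Thus, after increasing $A$, both bounds
hold in operator norm for the corresponding matrices.

\subsection{The initial estimate}

For $\ell\in\{1,2\}$, define a \emph{reference vector}
$\nu_\ell\in\mathbb Z^K$ as follows.
If $k\le T/4$, the \emph{reference block} is $B_2$, and we start from
$4\sqrt\eta\sum_{t\in B_2}\re\beta_t$.
If $k>T/4$, the reference block is $B_1$. Let $\bar n_j$ be the count of
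mode $j$ in $B_1$, capped at $s$, and put
\[
 S_\ell=\frac{4M}{|H_\ell|}\sum_{j\in H_\ell}
 \bar n_j\bigl(\re(x_jx_j^*)-I\bigr).
\]
In this case we start from $\sqrt{\max\{\lambda,0\}}\,e$, where $\lambda$
is the largest eigenvalue of $S_\ell$ and $e$ is a corresponding real unit
eigenvector. In both cases, round to a nearest lattice point. If its
squared norm is outside $[N/4,4N]$, replace it by a fixed lattice point
with squared norm in that interval.

\begin{lemma}[Accuracy up to sign]
\label{lem:reference}
There is an absolute constant $C_1$ such that, for $g\in\Sh$,
\[
 \Pp_g\bigl\{\textstyle\min_\pm\norm{\nu_\ell\pm g}>C_1\sqrt K\bigr\}
 \le e^{-2K}.
\]
\end{lemma}

\begin{proof}
In the first case the starting vector has law $N(g,2I)$. In the second,
$\E[|x\cdot g|^2(|x\cdot u|^2-1)]=(g\cdot u)^2$ for real unit $u$. Hence
\eqref{eq:conc} gives $\norm{S_\ell-gg^{\T}}\le C\sqrt{NK}$ with the
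required probability. By Weyl's inequality, the starting vector $z$
satisfies $\norm{zz^{\T}-gg^{\T}}\le C\sqrt{NK}$. Now use
\[
 \norm{z-g}\norm{z+g}\le2\norm{zz^{\T}-gg^{\T}},\qquad
 \max_\pm\norm{z\pm g}\ge\norm g .
\]
Rounding moves $z$ by at most $\sqrt K$. Since $N/K$ is large, no
replacement occurs on these events.
\end{proof}

For $k<T$, choose $\mu_\ell\in\{\nu_\ell,-\nu_\ell\}$ so that
$\re(\mu_\ell\cdot\beta_T)\ge0$. Let $\ell(j)$ index the half that does
\emph{not} contain mode $j$. Then $\mu_{\ell(j)}$ is computed without the
row or the counts of mode $j$.

\subsection{Regularity}

For $k<T$, put $a_j=a(x_j\cdot\mu_{\ell(j)})$,
$w_j=w(x_j\cdot\mu_{\ell(j)})$, and
\[
 J=\tau^{-1}I+\sum_jn_ja_j^2x_jx_j^{\T},\qquad
 W=\sum_jn_jw_jx_jx_j^* .
\]
A record is \emph{regular} if $J$ is invertible and
\begin{equation}
 \begin{gathered}
 \max_jn_j\le s,\qquad \sum_jn_j\le C_2N,\qquad
 \Bigl\|\sum_jn_jx_jx_j^*\Bigr\|\le C_2N,\\
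 \norm W\le C_2\theta\log\alpha,\qquad \norm{J^{-1}}\le2 .
 \end{gathered}
 \label{eq:regular}
\end{equation}

\begin{lemma}[Regular records are typical]
\label{lem:regular}
For a suitable absolute constant $C_2$, the record is regular with
probability at least $1-CN^{-200}$, jointly over $U$ and $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:shell} and \eqref{eq:normal},
\[
 \E(n_j)_s\le\E_U\norm{(u_j\cdot b)^s\psi}^2
 \le\E_\Gamma\E_U|u_j\cdot g|^{2s}\le s!\,(CN/M)^s .
\]
Thus $\Pp\{\max_jn_j>s\}\le M(CN/M)^s\le CN2^{-s}\le CN^{-200}$. Off this
event, each sum over modes in \eqref{eq:regular} splits into eight pieces,
one for each half $H$ and block $B$, and each piece uses capped counts.

Fix a piece. It does not depend on the signs of the reference vectors. It
is therefore determined by $U$, the reference block, and the counted slices
of $B$, which involve at most $T/2$ slices. Take the input to be $\ket g$
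with $g\in\Sh$. By a volume comparison, at most $C^K$ lattice points $\mu$
lie within $C_1\sqrt K$ of $\pm g$. Apply Lemma~\ref{lem:concentration} to
all of them, with $A$ large, and then apply Lemma~\ref{lem:reference}.
Except with probability $e^{-K}$, the piece obeys the second, third, and
fourth bounds in \eqref{eq:regular} with constant $C_2/8$. On the same
event, taking $\varphi=R^2a^2$, its contribution to $J$ is within
$C\sqrt{NK}/R^2$ of a matrix
\[
 \gamma'\,\E\bigl[|x\cdot g|^2a(x\cdot\mu)^2xx^{\T}\bigr],
 \qquad 0\le\gamma'\le1 .
\]
Replacing $g$ by $\mu$ changes this matrix by at most
$CR^{-2}\norm{g-\mu}\norm{g+\mu}\le C\sqrt{NK}/R^2$.

Write $x=\zeta e+x_\perp$ with $e=\mu/\norm\mu$. The vector $x_\perp$ is
independent of $\zeta$, centered, and satisfies $\E x_\perp x_\perp^{\T}=0$.
Hence
\[
 \E\bigl[|x\cdot\mu|^2a(x\cdot\mu)^2xx^{\T}\bigr]
 =\E\bigl[|\zeta|^2\one\{\norm\mu|\zeta|>R\}\bigr]\,ee^{\T},
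\]
which is real and positive semidefinite. Also
$C\sqrt{NK}/R^2=C\sqrt{K/\theta}\le C/\sqrt s\le1/16$. The contribution to
$J$ is thus within $1/16$ of a positive semidefinite matrix.

By Lemma~\ref{lem:transfer}, these conclusions hold for input $\psi$, for
all eight pieces, except with probability $Ce^{-cK}$. They give
$\re u^*Ju\ge1/2$ for every unit vector $u$, and so $\norm{J^{-1}}\le2$.
\end{proof}

\section{Localization of the unmeasured slice}
\label{sec:localization}

We next show that slice $k$ has few photons relative to the reference
coherent state. We first bound the excitations of three quarters of the
beam, and then distribute them among its slices.

\begin{lemma}[Localization]
\label{lem:localization}
For $k<T$ and $\ell\in\{1,2\}$,
\begin{equation}
 \I\norm{\one\{\Nn_{\sqrt\eta\mu_\ell}>8s\}v_\omega}^2\le CN^{-200}.
 \label{eq:localization}
\end{equation}
For $k=T$,
\begin{equation}
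 \I\dist\bigl(v_\omega,\operatorname{span}
 \{\ket{\sqrt\eta\nu_1},\ket{-\sqrt\eta\nu_1}\}\bigr)^2\le C\eta K .
 \label{eq:last}
\end{equation}
\end{lemma}

\begin{proof}
Measure only the reference block, so that $\kappa=3/4$ in
Lemma~\ref{lem:transfer}. This block contains neither slice $k$ nor slice
$T$. Write $\nu=\nu_\ell$, and let $\phi^\pm$ be the part of $\phi_o$
coming from those $g\in\Sh$ with $\norm{g\mp\nu}\le C_1\sqrt K$. These two
sets are disjoint. Lemmas~\ref{lem:transfer} and~\ref{lem:reference} give
$\int\norm{\phi_o-\phi^+-\phi^-}^2\dd o\le Ce^{-cK}$.

Let $E_\pm=\one\{\Nn_{\pm\sqrt\kappa\nu}\le LK\}$, where $L$ is a large
absolute constant. For each $g$ contributing to $\phi^\pm$, a Poisson tail
bound gives $\norm{(1-E_\pm)\ket{\sqrt\kappa g}}^2\le e^{-(2C_1^2+1)K}$.
Two such points satisfy $\norm{g-g'}^2/2\le2C_1^2K$. The inner product of
the two projected vectors is therefore at most
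$e^{-K}e^{-\norm{g-g'}^2/2}$ in modulus. Since
$\int|A_gA_{g'}|\dd o\le1$ and $\Gamma$ has mass one,
$\int\norm{(1-E_\pm)\phi^\pm}^2\dd o\le e^{-K}$.

The ranges of $E_+$ and $E_-$ are nearly orthogonal. To see this, put
$e=\nu/\norm\nu$ and $\lambda=\sqrt\kappa\norm\nu$. For unit vectors
$f_\pm$ in these ranges,
\[
 2\lambda|\langle f_-,f_+\rangle|
 \le\norm{(e\cdot b+\lambda)^\dagger f_-}+\norm{(e\cdot b-\lambda)f_+}
 \le2\sqrt{LK+1}.
\]
Thus $|\langle f_-,f_+\rangle|\le1/2$. It follows that
\begin{equation}
 \phi_o=F_++F_-+F_0,\qquad
 \int\bigl(\norm{F_+}^2+\norm{F_-}^2\bigr)\dd o\le C,\qquad
 \int\norm{F_0}^2\dd o\le Ce^{-cK},
 \label{eq:branches}
\end{equation}
where $F_\pm=E_\pm\phi^\pm$.

Now split a unit vector in the range of $E_+$ among the unmeasured slices.
After the displacement is undone, at most $LK$ photons remain, and each
enters a given slice with probability $\eta/\kappa$, independently of the
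others. The value $X_t$ of $\Nn_{\sqrt\eta\nu}$ in slice $t$ therefore
satisfies
\begin{equation}
 \E2^{X_t}\le(1+\eta/\kappa)^{LK}\le C,\qquad \Pp\{X_t\ge1\}\le C\eta K .
 \label{eq:thinning}
\end{equation}
The squared modulus of a one mode heterodyne outcome is a mixture of
$\operatorname{Gamma}(l+1)$ laws, where $l$ has the photon number law of
that mode. Hence, for $k<T$,
\[
 \E\exp\bigl\{|e\cdot(\beta_T-\sqrt\eta\nu)|^2/2\bigr\}\le\E2^{X_T+1}\le C .
\]
The wrong sign $\mu_\ell=-\nu$ thus has probability at most
$Ce^{-\eta N/8}$. The event in \eqref{eq:localization} has probability at
most $Ce^{-\eta N/8}+C2^{-8s}\le CN^{-200}$. The same holds in the range of
$E_-$, so \eqref{eq:branches} and the triangle inequality prove
\eqref{eq:localization}. For $k=T$, the second bound in
\eqref{eq:thinning} proves \eqref{eq:last} in the same way.
\end{proof}

For an estimator $m$, define the clipped estimator $\Pi_\ell m$ to equal
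$m$ if $\norm{m-\mu_\ell}^2\le\theta$, and to equal $\mu_\ell$ otherwise.
Always $N/16\le\norm{\Pi_\ell m}^2\le9N$.

\begin{lemma}[Clipping and higher moments]
\label{lem:clipping}
Let $k<T$. Then $\Err(\mu_\ell)\le\theta$, and irregular records contribute
at most $CN^{-90}$ to $\Err(\mu_\ell)$. For every estimator $m$,
$0\le p\le s$, and $i\in\{1,2\}$,
\begin{equation}
 \I\norm{G^{\otimes p}\otimes(G-\Pi_\ell m)^{\otimes i}v_\omega}^2
 \le C(CN)^p\bigl(\theta^{i-1}\Err(m)+N^{-90}\bigr).
 \label{eq:higher}
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_\ell$, $\widetilde m=\Pi_\ell m$, and $v_\omega=v=v'+v''$,
where $v'$ is the projection onto
$\mathcal V=\operatorname{ran}\one\{\Nn_{\sqrt\eta\mu}\le8s\}$. Each $G_a$
preserves $\mathcal V$. Since $8s/\eta=\theta/4$, every $f\in\mathcal V$
satisfies
\begin{equation}
 \norm{(G-\mu)f}\le\tfrac12\sqrt\theta\norm f,\qquad
 \norm{(G-\widetilde m)f}\le2\sqrt\theta\norm f,\qquad
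 \norm{Gf}\le3\sqrt N\norm f .
 \label{eq:bounded}
\end{equation}
For $l\le s+2$ and integers $t>8s$, we have $((t)_l)^2\le4^l(t)_{2l}$.
Thus \eqref{eq:factorial} gives
\[
 \norm{(G-\mu)^{\otimes l}v''}^2
 \le2^l\norm{v''}\,\norm{(G-\mu)^{\otimes2l}v}.
\]
Expand the last tensor power, using $\norm\mu\le2\sqrt N$. Then
\eqref{eq:moments}, \eqref{eq:localization}, and Cauchy--Schwarz yield
\begin{equation}
 \I\norm{(G-\mu)^{\otimes l}v''}^2\le C(CN)^lN^{-100},\qquad 0\le l\le s+2 .
 \label{eq:tail}
\end{equation}
The first two assertions follow from this bound, Lemma~\ref{lem:regular},
and
\begin{equation}
 \norm{(G-\mu)v}^2\le\tfrac14\theta\norm v^2+\norm{(G-\mu)v''}^2 .
 \label{eq:center}
\end{equation}

If $\norm{m-\mu}^2>\theta$, then
$\sqrt\theta\norm v\le\norm{(G-m)v}+\norm{(G-\mu)v}$. Combining this with
the square root of \eqref{eq:center} gives
\[
 \norm{(G-\widetilde m)v}\le\norm{(G-m)v}+2\norm{(G-\mu)v''}.
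\]
This inequality is trivial when $\widetilde m=m$. Hence
$\Err(\widetilde m)\le2\Err(m)+CN^{-99}$.

By \eqref{eq:bounded}, the array in \eqref{eq:higher}, with $v'$ in place
of $v$, has squared norm at most
\[
 2(9N)^p(4\theta)^{i-1}
 \bigl(\norm{(G-\widetilde m)v}^2+\norm{(G-\widetilde m)v''}^2\bigr).
\]
Every remaining term involves $v''$. Expanding it in powers of $G-\mu$ and
applying \eqref{eq:tail} completes the proof.
\end{proof}

\section{The mode removal recursion}
\label{sec:recursion}

\subsection{An exact identity}

Fix $k<T$. For an occupied mode $j$, let $\omega^j$ be the record obtained
by setting all counts of mode $j$ to zero. Put
\[
 Y_j=x_j\cdot G,\qquad v_j=Y_j^{\,n_j-1}v_{\omega^j},
 \qquad\text{so that}\qquad v_\omega=Y_jv_j .
\]
Sums over $j$ in this section run over occupied modes. Gaussian
integration by parts in \eqref{eq:v} gives
\begin{equation}
 \tau^{-1}Gv_\omega=hv_\omega+\sum_jn_jx_jv_j+\sqrt\eta\,b^\dagger v_\omega .
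 \label{eq:parts}
\end{equation}
This is the expansion of a loop hafnian along one vertex. We also have the
algebraic identity underlying Newton's method for a reciprocal,
\[
 v_j=(2a_j-a_j^2Y_j)v_\omega+(1-a_jY_j)^2v_j .
\]
Substitution in \eqref{eq:parts} yields
\begin{equation}
 JGv_\omega=\Bigl(h+2\sum_jn_ja_jx_j\Bigr)v_\omega
 +\sum_jn_jx_j(1-a_jY_j)^2v_j+\sqrt\eta\,b^\dagger v_\omega .
 \label{eq:exact}
\end{equation}

Given an estimator $m$, define a new estimator $\Phi m$. On irregular
records set $\Phi m=\mu_1$. On regular records set
\begin{equation}
 \begin{aligned}
 y_j&=x_j\cdot(\Pi_{\ell(j)}m)(\omega^j),\\
 (\Phi m)(\omega)&=J^{-1}\Bigl(h+\eta\mu_1+
 \sum_jn_jx_j\bigl[2a_j+(1-a_jy_j)^2\rho(y_j)\bigr]\Bigr).
 \end{aligned}
 \label{eq:Phi}
\end{equation}
By \eqref{eq:exact}, every regular record satisfies
\begin{gather}
 J(G-\Phi m)v_\omega=\sum_jn_jx_jf_j
 +\sqrt\eta\,(b^\dagger-\sqrt\eta\mu_1)v_\omega,\label{eq:residual}\\
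 f_j=\bigl[(1-a_jY_j)^2-(1-a_jy_j)^2\rho(y_j)Y_j\bigr]v_j .\notag
\end{gather}

\subsection{The local error}

The vectors $v_{\omega^j}$, $m(\omega^j)$, and $\mu_{\ell(j)}$ do not
involve row $j$. We can therefore average $f_j$ over that row while they
are held fixed.

\begin{lemma}[Averaged local error]
\label{lem:local}
For every estimator $m$,
\[
 \I\Bigl[\one\{\omega\text{ regular}\}\sum_j\frac{n_j\norm{f_j}^2}{w_j}\Bigr]
 \le C\Bigl(\frac{\log N}N\,\Err(m)+N^{-3}\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $j$, and drop its index from $x_j,y_j,a_j,w_j,f_j$. Put
$\mu=\mu_{\ell(j)}$, $\widetilde m=(\Pi_{\ell(j)}m)(\omega^j)$, and
\[
 p=n_j-1,\qquad \Delta=x\cdot(G-\widetilde m),\qquad
 \xi=x\cdot(\mu-\widetilde m),\qquad \sigma=1-ay .
\]
Since $Y_j=y+\Delta$,
\[
 f=\bigl[\sigma^2\one\{|y|\le1/N\}
 -\bigl(2a\sigma+\sigma^2\rho(y)\bigr)\Delta+a^2\Delta^2\bigr]v_j .
\]
If $|x\cdot\mu|\le R$, then $a=0$ and $\sigma=w=1$. Otherwise
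$\sigma=a\xi$ and $w=R^4|a|^4$. In both cases,
\begin{equation}
 \begin{aligned}
 \frac{\norm f^2}{w}\le{}&
 C\one\{|y|\le1/N\}\bigl(\norm{v_j}^2+R^{-4}\norm{\xi^2v_j}^2\bigr)\\
 &+C|\rho(y)|^2\bigl(\norm{\Delta v_j}^2+R^{-4}\norm{\xi^2\Delta v_j}^2\bigr)\\
 &+CR^{-4}\bigl(\norm{\xi\Delta v_j}^2+\norm{\Delta^2v_j}^2\bigr).
 \end{aligned}
 \label{eq:pointwise}
\end{equation}
Because $v_j=(x\cdot G)^pv_{\omega^j}$, each vector on the right is a
homogeneous holomorphic polynomial in $x$ of degree at most $p+3$.

The measure $\dd\omega$ does not depend on $U$, so we may fix the record
and take $\E_U$ first. Let $O$ be the occupied set of $\omega^j$. If
$\omega$ is regular, then $p<s$ and
\begin{equation}
 |O|\le M/2,\qquad \Bigl\|\sum_{i\in O}u_iu_i^*\Bigr\|\le1/2 .
 \label{eq:fresh}
\end{equation}
Replace the indicator of regularity by the indicator of these conditions,
and condition on the rows in $O$. By invariance of Haar measure under
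unitary maps of the other $M'=M-|O|$ rows, $u_j$ has the law of
$(I-\sum_{i\in O}u_iu_i^*)^{1/2}z$, where $z$ consists of $K$ coordinates of
a uniform unit vector in $\Cc^{M'}$. By Lemma~\ref{lem:haar} and
\eqref{eq:fresh}, the conditional density of $x$ is at most $C$ times a
circular Gaussian density with covariance between $I/2$ and $2I$.

Put $e_{p,i}=\norm{G^{\otimes p}\otimes(G-\widetilde m)^{\otimes i}
v_{\omega^j}}^2$. Apply Lemma~\ref{lem:polynomial} to
\eqref{eq:pointwise}, using $\norm{\mu-\widetilde m}^2\le\theta$ and
$\theta^2\le R^4=\theta N$. The conditional mean of $\norm f^2/w$ is at most
\[
 C4^p(p+3)!\left(\frac{e_{p,0}}{N^3}+\frac{\log N}N\,e_{p,1}
 +\frac{e_{p,2}}{\theta N}\right).
\]
This is a nonnegative function of $\omega^j$ and its occupied rows. Extend
its integral from records with mode $j$ empty to all records. By
\eqref{eq:moments} and \eqref{eq:higher}, the result is at most
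\[
 C(p+3)!\,(CN)^p\Bigl(\frac{\log N}N\,\Err(m)+N^{-3}\Bigr).
\]
The counts $(n_{jt})_{t<k}$ with sum $p+1$ have total weight at most
$M^{-p-1}/(p+1)!$ in $\dd\omega$. Multiply by $n_j=p+1$, and sum over $p$
and the $M$ choices of $j$. The resulting factor is at most
\[
 C\sum_{p\ge0}\frac{(p+3)!}{p!}\Bigl(\frac{CN}M\Bigr)^p\le C,
\]
because $M\ge C_0N$.
\end{proof}

\subsection{Contraction}

\begin{proposition}[Mean square contraction]
\label{prop:contraction}
For every estimator $m$,
\[
 \Err(\Phi m)\le(\varepsilon_*/\varepsilon)^2\,\Err(m)+C\eta K .
\]
\end{proposition}

\begin{proof}
Irregular records contribute at most $CN^{-90}$ by
Lemma~\ref{lem:clipping}. On regular records use \eqref{eq:residual} and
$\norm{J^{-1}}\le2$. Since $\mu_1$ is real, the commutation relations give
\[
 \I\norm{\sqrt\eta\,(b^\dagger-\sqrt\eta\mu_1)v_\omega}^2
 =\eta\bigl(K+\eta\Err(\mu_1)\bigr)\le\eta(K+32s)\le2\eta K .
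\]
The matrix with columns $\sqrt{n_jw_j}\,x_j$ has squared norm $\norm W$.
Therefore
\[
 \Bigl\|\sum_jn_jx_jf_j\Bigr\|^2
 \le\norm W\sum_j\frac{n_j\norm{f_j}^2}{w_j}.
\]
By \eqref{eq:regular}, Lemma~\ref{lem:local}, and $\eta K\ge1/N$,
\[
 \Err(\Phi m)\le C\,\frac{\theta\log\alpha\,\log N}{N}\,\Err(m)+C\eta K .
\]
Apply \eqref{eq:small} with $C_0$ large.
\end{proof}

\begin{proposition}[Computable conditional states]
\label{prop:states}
Define the unit vector
\[
 \chi_\omega=\ket{\sqrt\eta\,(\Pi_1\Phi^d\mu_1)(\omega)}\quad(k<T),\qquad
 \chi_\omega\propto\ket{\sqrt\eta\nu_1}+(-1)^{\sum_jn_j}\ket{-\sqrt\eta\nu_1}
 \quad(k=T).
\]
Its parameters can be computed with $N^{O(d)}\poly(M)$ operations, and
\begin{equation}
 \sum_{k=1}^T\I_k\dist(v_\omega,\Cc\chi_\omega)^2\le C\varepsilon^2 .
 \label{eq:states}
\end{equation}
\end{proposition}

\begin{proof}
A regular record makes at most $C_2N$ recursive calls in \eqref{eq:Phi},
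and an irregular record makes none. The remaining work in each call is
polynomial. This proves the cost bound.

Let $k<T$. By \eqref{eq:depth},
$(\varepsilon_*/\varepsilon)^{2d}\le N^{-2}$. Since $\Err(\mu_1)\le N$ and
$\varepsilon_*/\varepsilon\le1/2$, iteration of
Proposition~\ref{prop:contraction} gives $\Err(\Phi^d\mu_1)\le C\eta K$. By
\eqref{eq:higher} with $p=0$ and $i=1$, the same bound holds after
clipping. The inequality $\dist(v,\Cc\ket z)^2\le\langle v,\Nn_zv\rangle$
shows that stage $k$ contributes at most $C\eta^2K$ to \eqref{eq:states}.

For $k=T$ we have $h=0$. The substitution $g\mapsto-g$ in \eqref{eq:v}
shows that $v_\omega$ has photon number parity $(-1)^{\sum_jn_j}$. The span
in \eqref{eq:last} is invariant under parity, so the projection of
$v_\omega$ onto it is a multiple of $\chi_\omega$. This stage contributes
at most $C\eta K$. The total is at most $C\eta K\le C\varepsilon^2$.
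\end{proof}

\section{Sampling and probability estimation}
\label{sec:algorithms}

We need the errors of successive stages to add in squares. The following
is a variant of the approximate subadditivity of Hellinger distance
\cite{Jayram}.

\begin{lemma}[Sequential comparison]
\label{lem:chain}
Let $P,Q$ be laws of finite sequences with the same initial law and with
successive conditional densities $p_k,q_k$. Put
$H_k^2=\int(\sqrt{p_k}-\sqrt{q_k})^2$ and $Z=\sum_k\E_PH_k^2$. Then
$\TV(P,Q)\le7\sqrt Z$.
\end{lemma}

\begin{proof}
Evaluate $X_k=\sqrt{q_k/p_k}-1$ along a sequence drawn from $P$. Given the
past, it has mean $-H_k^2/2$ and second moment at most $H_k^2$.
Orthogonality of martingale differences gives
$\E|\sum_kX_k|\le\sqrt Z+Z/2$. Moreover,
\[
 \Bigl(1-\prod_k(1+X_k)^2\Bigr)_+\le2\Bigl|\sum_kX_k\Bigr|+4\sum_kX_k^2 .
\]
Indeed, the right side exceeds one if some $X_k<-1/2$. Otherwise use
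$1-t\le-\log t$ and $\log(1+X_k)\ge X_k-X_k^2$. The left side has mean
$\TV(P,Q)$, which is therefore at most
$\min\{1,2\sqrt Z+5Z\}\le7\sqrt Z$.
\end{proof}

Fix $U$. A \emph{path} consists of a heterodyne outcome and a count vector
for every slice. It determines a record $\omega_k$ at every stage. Let
$p_k$ and $p'_k$ be the counting and heterodyne densities of the normalized
state $v_{\omega_k}$, evaluated at the entries of the path for slice $k$.
Define $q_k$ and $q'_k$ likewise from $\chi_{\omega_k}$. Let
$P_{\rm cnt}$ be the true law when all slices are counted.

The true density of $\omega_k$ times $p_k$ equals the true density of
$\omega_{k+1}$ times $p'_{k+1}$, since both describe counting the first $k$
slices and heterodyning the others. Telescoping gives two expressions for
one law on paths,
\begin{equation}
 P=P_{\rm het}\prod_{k=1}^Tp_k=P_{\rm cnt}\prod_{k=1}^Tp'_k .
 \label{eq:paths}
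\end{equation}
The first generates the path in the order $k=1,\ldots,T$, and the second in
the reverse order. Define
\[
 Q=P_{\rm het}\prod_kq_k,\qquad Q'=P_{\rm cnt}\prod_kq'_k .
\]
Each measurement maps states isometrically to amplitudes. For unit vectors
$v,\chi$, the quantity $H^2$ between their outcome laws is thus at most
$2-2|\langle v,\chi\rangle|\le2\dist(v,\Cc\chi)^2$. Under $P$, the record
$\omega_k$ has law $\norm{v_\omega}^2\dd\omega$. Hence
Lemma~\ref{lem:chain}, Jensen's inequality, and \eqref{eq:states} give
\begin{equation}
 \E_U\TV(P,Q)\le C\varepsilon,\qquad \E_U\TV(P,Q')\le C\varepsilon .
 \label{eq:both}
\end{equation}

\subsection{The forward algorithm}
\label{sec:forward}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm has three steps.
\begin{enumerate}
\item Draw $\beta_1,\ldots,\beta_T$ from the Gaussian density
\eqref{eq:het}.
\item For $k=1,\ldots,T-1$, compute $m=(\Pi_1\Phi^d\mu_1)(\omega_k)$ and
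draw independent counts $n_{jk}\sim\operatorname{Poisson}(\eta|u_j\cdot m|^2)$.
\item Draw independent counts
$n_{jT}\sim\operatorname{Poisson}(\eta|u_j\cdot\nu_1|^2)$, repeating this
step until $\sum_{j,t}n_{jt}$ is even. Output $(\sum_tn_{jt})_{j\le M}$.
\end{enumerate}
These are the counting laws of the states $\chi_{\omega_k}$, so the path has
law $Q$. The last step takes $O(1)$ expected trials because
$\eta\norm{\nu_1}^2\ge1$. Under $P$, the summed counts have law $P_U$ by
\eqref{eq:paths}. The error bound follows from \eqref{eq:both}. The cost
bound follows from Proposition~\ref{prop:states} and $T\le N$.
\end{proof}

\subsection{The backward algorithm}
\label{sec:backward}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Given $n$, assign independent uniform slice labels to its photons. Let
$\lambda$ be the multinomial probability of the resulting array
$(n_{jt})$, so that $P_{\rm cnt}=\lambda P_U(n)$. For $k=T,\ldots,1$, draw
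$\beta_k$ from the heterodyne law of $\chi_{\omega_k}$. This law is Gaussian
for $k<T$. For $k=T$ its density is explicit and at most a constant times a
mixture of two Gaussian densities, so rejection sampling applies. Return
\[
 \widehat P_U(n)=\frac{P_{\rm het}\prod_kq_k}{\lambda\prod_kq'_k}.
\]
Every factor is explicit once the states $\chi_{\omega_k}$ are computed.
The denominator is the density with which the path was drawn given $n$.
Therefore, for fixed $U$,
\[
 \sum_n\E|\widehat P_U(n)-P_U(n)|\le\int|Q-Q'|
 \le2\TV(P,Q)+2\TV(P,Q').
\]
Average over $U$ and use \eqref{eq:both}.
\end{proof}

\section{Optical consequences and discussion}

Uniform loss commutes with the interferometer and acts by deleting detected
photons independently. Unequal detector efficiencies, dark counts, and
threshold detection are also classical operations on the ideal counts.
Total variation cannot increase under such operations, so
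Theorem~\ref{thm:main} covers all of them with the same error. The relevant
parameter is the number of photons per source before loss. By Markov's
inequality, the error is at most $\sqrt\varepsilon$ for all but a fraction
$\sqrt\varepsilon$ of interferometers.

For a Haar random device with $M\ge C_0N$ and $K\ge C_0\log N$, exponential
hardness at constant error therefore requires squeezing below
$(1+\delta)\log\log K$. The constants have not been optimized, and we draw
no conclusion about any existing experiment. Constant squeezing, polynomial
time at polylogarithmic $\alpha$, and errors below $\varepsilon_*$ remain
open. The proof also uses complex interferometers in an essential way. The
second moment of a truncated reciprocal of a complex Gaussian grows
logarithmically in the cutoff, whereas for a real Gaussian it grows as a
power.

\appendix

\section{Two Gaussian estimates}

\begin{lemma}[Thin Haar blocks]
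\label{lem:haar}
Let $V$ be a Haar $D\times p$ complex isometry with $p\le3$ and $D\ge30$.
Any fixed $l\le2D/3$ rows of $\sqrt D\,V$ have a joint density at most $C$
times the standard complex Gaussian density.
\end{lemma}

\begin{proof}
The matrix $\sqrt D\,V$ is a standard Gaussian matrix $X$ conditioned on
$X^*X=DI_p$. At a block $X_1$, the density ratio is therefore
$f_{D-l}(DI-X_1^*X_1)/f_D(DI)$, where
\[
 f_t(S)=\frac{(\det S)^{t-p}e^{-\operatorname{tr}S}}
 {\pi^{p(p-1)/2}\prod_{i=1}^p(t-i)!}\,\one\{S>0\}
\]
is the complex Wishart density. It is maximal at $S=(t-p)I$. By Stirling's
formula, both its maximum and $f_t(tI)$ are within absolute constant
factors of $t^{-p^2/2}$. Since $D-l\ge D/3$, the ratio is bounded.
\end{proof}

\begin{lemma}[Small balls with a polynomial weight]
\label{lem:polynomial}
Let $x$ be a centered circular Gaussian vector with covariance between
$I/2$ and $2I$. Let $F(x)=\sum x_{a_1}\cdots x_{a_p}F_{a_1\ldots a_p}$ have
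coefficients in a Hilbert space, and put
$\Theta=4^pp!\sum\norm{F_{a_1\ldots a_p}}^2$. If $N/16\le\norm m^2\le9N$ and
$y=x\cdot m$, then
\[
 \E\norm F^2\le\Theta,\qquad
 \E\bigl[\one\{|y|\le1/N\}\norm F^2\bigr]\le\frac{C\Theta}{N^3},\qquad
 \E\bigl[|\rho(y)|^2\norm F^2\bigr]\le\frac{C\Theta\log N}N .
\]
\end{lemma}

\begin{proof}
Wick's rule and Cauchy--Schwarz give $\E\norm F^2\le2^{-p}\Theta$. After a
linear change of variables, $x$ is replaced by a standard Gaussian vector
$(\zeta,x')$, and $y=\lambda\zeta$ with $cN\le\lambda^2\le CN$. Write
$F=\sum_{i=0}^p\zeta^iF_i(x')$. The polynomials $F_i$ are homogeneous of
distinct degrees, hence orthogonal. Thus
$\E\norm F^2=\sum_ii!\,\E\norm{F_i}^2$. Since
$|\zeta|^{2i}\le2^ii!\,e^{|\zeta|^2/2}$,
\[
 \E\bigl[\norm F^2\mid\zeta\bigr]=\sum_i|\zeta|^{2i}\E\norm{F_i}^2
 \le\Theta e^{|\zeta|^2/2}.
\]
The variable $|\zeta|^2$ is standard exponential. With
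$t_0=(N\lambda)^{-2}$, the last two expectations are at most $\Theta t_0$
and $\Theta\lambda^{-2}\int_{t_0}^\infty t^{-1}e^{-t/2}\dd t$, respectively.
\end{proof}

\section{Concentration of capped photon counts}
\label{app:concentration}

We use Bernstein's inequality in the following form
\cite[Theorem~2.10]{BLM}. If independent real variables satisfy
$\sum_j\E|Z_j|^p\le p!\,V_0B^{p-2}/2$ for all integers $p\ge2$, then
$|\sum_j(Z_j-\E Z_j)|\le\sqrt{2V_0t}+Bt$ except with probability $2e^{-t}$.

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
The sums and the laws of the counts depend on $U$ only through the rows in
$H$, restricted to the span of $g,\mu,u$. By Lemma~\ref{lem:haar}, we may
replace the $x_j$ by independent standard Gaussian vectors, at the cost of
a constant factor in the failure probability.

Put $Z_j=\bar n_j\varphi(x_j\cdot\mu)q(x_j)$, $\hat g=g/\norm g$, and
$\lambda=\gamma|x\cdot g|^2/M\le(N/M)|x\cdot\hat g|^2$. For $p\ge2$ we have
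$\E[\bar n_j^p\mid x_j=x]\le s^{p-2}\lambda(1+\lambda)$, and for $p\ge1$ we
have $|q|^p\le8^pp!\,e^{|q|/8}$. Consequently
\[
 \sum_j\E|Z_j|\le8V,\qquad
 \sum_j\E|Z_j|^p\le8^pp!\,s^{p-2}V\quad(p\ge2),
\]
where
\[
 V=\E\bigl[|x\cdot g|^2(1+|x\cdot\hat g|^2)\,|\varphi(x\cdot\mu)|\,
 e^{|q(x)|/8}\bigr]\le CN .
\]
Bernstein's inequality, applied to real and imaginary parts, bounds the
deviation from the mean by $C_A(\sqrt{VK}+sK)$ with the required
probability. By \eqref{eq:scales}, this is at most $C_A\sqrt{NK}$. Since
$(n-s)_+\le\binom n{s+1}$, removing the caps changes the mean by at most
\[
 \frac{M\,\E[\lambda^{s+1}|q|]}{(s+1)!}\le(s+2)M(N/M)^{s+1}\le1 .
\]
This proves \eqref{eq:conc}.

For \eqref{eq:dark}, take $\varphi=w$ and assume by symmetry that
$\norm{g-\mu}^2\le\theta$. Since $sK\le\theta$, it suffices to prove
$V\le C\theta\log\alpha$. Put $\zeta=x\cdot\mu/\norm\mu$. Then
\[
 |x\cdot g|^2\le CN|\zeta|^2+2|x\cdot(g-\mu)|^2,\qquad
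 w(x\cdot\mu)\le C\min\Bigl\{1,\frac{\theta}{N|\zeta|^4}\Bigr\}.
\]
The term containing $g-\mu$ contributes at most $C\theta$ to $V$. For any
unit vector $u$, one has $|x\cdot u|^2\le|\zeta|^2+|\zeta'|^2$ with a
standard Gaussian $\zeta'$ independent of $\zeta$. Hence the conditional
mean of $(1+|x\cdot\hat g|^2)e^{|q|/8}$ given $\zeta$ is at most
$Ce^{|\zeta|^2/2}$. The other term therefore contributes at most
\[
 CN\int_0^\infty t\min\Bigl\{1,\frac{\theta}{Nt^2}\Bigr\}e^{-t/2}\dd t
 \le C\theta\log\frac N\theta\le C\theta\log\alpha .\qedhere
\]
\end{proof}

\end{document}
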